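\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\EE{\mathcal{E}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{notn}[defn]{Notation}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{teo}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{obs}[defn]{Observation}
\newtheorem{exmpl}[defn]{Example}
\newtheorem*{teointro}{Theorem 1}

\begin{document}

\title{Interpolation lifting without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Avenda\~no, Krick and Pacetti
on lifting the coefficients and the exponents of a sparse polynomial
from its values modulo powers of an odd prime $p$. The proof uses
neither induction nor $p$-adic numbers: one exact identity gives
uniqueness, and existence follows by the pigeonhole principle. We then
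recover the $p$-adic form of the theorem and the quadratically
convergent algorithm.
\end{abstract}

\maketitle

\section*{Introduction}

Hensel's lemma turns a non-singular solution of a system of congruences
modulo a prime $p$ into a solution modulo any power of $p$. Its usual
proof is Newton's method: one linearizes the equations, corrects the
solution, and starts again. Being an algorithm, this proof has become a
basic tool of computer algebra, notably in polynomial factorization
\cite{Zassenhaus69,Gathen84}.

\smallskip
Lifting also enters sparse interpolation, where a polynomial with $t$
terms is to be found from a number of values that depends only on $t$.
M.~Ben-Or and P.~Tiwari \cite{BeTi88} did this with $2t$ values, and
E.~Kaltofen, Y.~N.~Lakshman and J.-M.~Wiley \cite{KLW90} controlled the
size of the intermediate integers by working modulo prime powers (see
\cite{GGPR22} for more recent developments). In \cite{AKP06},
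M.~Avenda\~no, T.~Krick and A.~Pacetti discovered that the exponents of
the polynomial can be lifted along with its coefficients.

\smallskip
The purpose of this paper is to simplify the proof of their theorem. To
state it, let $\varphi$ be Euler's function and, for $p\nmid x$, let
$e_p(x)$ be the class modulo $p$ of the Fermat quotient
$(x^{p-1}-1)/p$.

\begin{teointro}
Let $p$ be an odd prime and $f=\sum_{j=1}^t a_jx^{\alpha_j}\in\Z[x]$.
Let $x_1,\dots,x_{2t}$ be integers prime to $p$, and let
$y_1,\dots,y_{2t}\in\Z$. Assume that
\begin{itemize}
\item $f(x_i)\equiv y_i\pmod p$ for $1\le i\le 2t$,
\item the $2t\times 2t$ matrix
\[
M:=\Big(\ x_i^{\alpha_j}\ \Big|\ a_j\,e_p(x_i)\,x_i^{\alpha_j}\ \Big)
_{1\le i\le 2t,\ 1\le j\le t}
\]
is invertible modulo $p$.
\end{itemize}
Then, for each $n\ge1$, there is a polynomial
$g=\sum_{j=1}^t b_jx^{\beta_j}\in\Z[x]$ such that
\begin{itemize}
\item $g(x_i)\equiv y_i\pmod{p^n}$ for $1\le i\le 2t$,
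\item $b_j\equiv a_j\pmod p$ and $\beta_j\equiv\alpha_j\pmod{p-1}$ for
$1\le j\le t$.
\end{itemize}
These conditions determine each $b_j$ modulo $p^n$ and each $\beta_j$
modulo $\varphi(p^n)$.
\end{teointro}

The case $n=2^k$ is \cite[Theorem 1]{AKP06}, and general $n$ is
mentioned in \cite[Observation 1.8]{AKP06}. The bound $t\le p-1$
imposed there will not be needed. The condition $p\nmid x_i$ is used in
the original proof but is not listed in the original statement, being
regarded as a consequence of the hypothesis on $M$. This is correct
unless $f$ has a constant term, and whenever the condition fails, the
conclusion is false for suitable $y_i$ (Proposition \ref{units}). So
nothing is lost by listing it.

\smallskip
Two proofs are given in \cite{AKP06}. The first is an induction on $k$.
It linearizes the equations at each precision by means of a family of
homomorphisms $e_{p,k,\ell}$, and a separate lemma compares the
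matrices of consecutive steps. The second builds a ring of $p$-adic
exponents, takes logarithms, and goes through a Hensel lemma for
systems of generalized polynomials. We know of no other proof in print.
An expert could also expand the powers $x_i^{\beta_j}$ with the
$p$-adic exponential and logarithm, as is done for other exponential
congruences in \cite{HRR16}, and then quote Hensel's lemma for systems
of power series \cite[Ch.~III, \S4]{Bourbaki}. In all three arguments
the solution comes from successive approximation.

\smallskip
We compare instead two arbitrary candidates for $g$. Let $z$ be the
vector of corrections to the coefficients and exponents of $f$, and let
$F(z)$ be the vector of errors at the points $x_i$, divided by $p$. One
use of the binomial theorem gives an \emph{equality}
\[
F(z')-F(z)=S\,(z'-z),\qquad S\equiv M\pmod p .
\]
It shows at once that $F$ is injective modulo every power of $p$, and
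an injective map of a finite set into itself is onto. This is the whole
proof. It needs no more tools than the usual proof that $1+p$ generates
the classes congruent to $1$ modulo $p^n$, a fact which is itself the
case $f=1$, $x_1=1$, $x_2=1+p$ of Theorem 1.

\smallskip
The ingredients are classical. Lemma \ref{slope} is a form of the
``lifting the exponent'' estimate behind the existence of primitive
roots modulo $p^n$ \cite[Ch.~4, \S1]{IrRo90}. Writing an increment as a
variable matrix times the increment of the argument is
Carath\'eodory's approach to the derivative \cite{AcDe94}, and it is
well known that a map satisfying the hypothesis of Hensel's lemma is a
local isometry \cite[\S4.10]{Semmes15}. Deducing bijectivity modulo
$p^n$ from injectivity is standard for permutation polynomials. The
argument closest to ours that we know is due to V.~Anashin
\cite[Lemma 2.5]{Anashin02}, who shows by induction on $n$ that
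$d+cx+p\,v(x)$ is injective, hence bijective, modulo $p^n$ when
$p\nmid c$ and $v$ preserves congruences. Our contribution is to
combine these ideas into a direct proof of Theorem 1. None of the
results just cited is used in it.

\bigskip
Here is the plan of the paper.

Section \ref{counting} contains the complete proof (Lemma \ref{slope}
and Theorem \ref{main}), followed by a discussion of the hypotheses
(Observation \ref{necessary} and Proposition \ref{units}).

The other two sections show that the shorter proof gives up neither of
the by-products of the original ones. Section \ref{padic} derives the
$p$-adic statement (Corollary \ref{limit}), and Section \ref{computing}
the lifting algorithm (Proposition \ref{steps}).

\section{Lifting by counting}\label{counting}

In this section we prove Theorem 1. From now on $p$ is an odd prime,
and congruences between vectors or matrices are meant entry by entry.

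\begin{notn}
We write $R$ for the ring of rational numbers with denominator prime to
$p$. An integer is divisible by $p^n$ in $R$ exactly when it is so in
$\Z$. By Cramer's rule, a square matrix over $R$ that is invertible
modulo $p$ is invertible over $R$.
\end{notn}

\begin{lem}\label{slope}
Let $x$ be an integer prime to $p$, and let $\beta,\gamma\in\N_0$
satisfy $\gamma-\beta=(p-1)m$ with $m\in\Z$. Then there is $w\in R$
such that
\[
x^\gamma-x^\beta=p\,m\,w\qquad\text{and}\qquad
w\equiv e_p(x)\,x^\beta\pmod p .
\]
\end{lem}

\begin{proof}
The case $m=0$ is trivial. Since $x^\beta\equiv x^\gamma\pmod p$, we may
exchange $\beta$ and $\gamma$ and so assume $m>0$. Write $x^{p-1}=1+pq$.
As $\binom mr=\frac mr\binom{m-1}{r-1}$,
\[
x^\gamma-x^\beta=x^\beta\big((1+pq)^m-1\big)
=p\,m\,x^\beta\Big(q+\sum_{r=2}^m\binom{m-1}{r-1}\frac{p^{r-1}}{r}\,q^r\Big).
\]
For $r\ge2$ we have $r<3^{r-1}\le p^{r-1}$, so $p^{r-1}/r\in pR$.
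\end{proof}

\begin{defn}
A \emph{lift} of $f=\sum_{j=1}^ta_jx^{\alpha_j}$ is an expression
\[
f_z:=\sum_{j=1}^t(a_j+p\,u_j)\,x^{\alpha_j+(p-1)v_j},\qquad
z=(u_1,\dots,u_t,v_1,\dots,v_t)\in\Z^{2t},
\]
in which no exponent is negative. Every $z\in\N_0^{2t}$ gives a lift.
\end{defn}

Since $\varphi(p^n)=(p-1)p^{n-1}$, Theorem 1 can be restated as follows.

\begin{teo}\label{main}
{\em (Interpolation lifting)} Under the hypotheses of Theorem 1, for
each $n\ge 1$ some lift $f_z$ satisfies $f_z(x_i)\equiv y_i\pmod{p^n}$
for all $i$, and $z$ is unique modulo $p^{n-1}$.
\end{teo}

\begin{proof}
By Fermat's little theorem, $f_z(x_i)\equiv f(x_i)\equiv y_i\pmod p$
for every lift. Hence
\[
F(z):=\Big(\frac{f_z(x_i)-y_i}{p}\Big)_{1\le i\le 2t}
\]
lies in $\Z^{2t}$, and the congruence to be solved is
$F(z)\equiv0\pmod{p^{n-1}}$.

Take two lifts $f_z=\sum_jb_jx^{\beta_j}$ and
$f_{z'}=\sum_jc_jx^{\gamma_j}$, where $z=(u,v)$ and $z'=(u',v')$. By
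Lemma \ref{slope},
\begin{align*}
c_jx_i^{\gamma_j}-b_jx_i^{\beta_j}
&=(c_j-b_j)\,x_i^{\gamma_j}+b_j\,\big(x_i^{\gamma_j}-x_i^{\beta_j}\big)\\
&=p\,x_i^{\gamma_j}\,(u'_j-u_j)+p\,b_jw_{ij}\,(v'_j-v_j),
\end{align*}
with $w_{ij}\in R$ and $w_{ij}\equiv e_p(x_i)x_i^{\alpha_j}\pmod p$.
Summing over $j$ and dividing by $p$, we get
\begin{equation}\label{secant}
F(z')-F(z)=S\,(z'-z),\qquad
S:=\big(\,x_i^{\gamma_j}\ \big|\ b_jw_{ij}\,\big)\equiv M\pmod p .
\end{equation}
The matrix $S$ depends on $z$ and $z'$, but it is always invertible
over $R$. Therefore
\[
F(z')\equiv F(z)\pmod{p^{n-1}}\quad\Longrightarrow\quad
z'\equiv z\pmod{p^{n-1}} .
\]
This proves uniqueness. It also shows that $F$ induces an injective map
from $\{0,1,\dots,p^{n-1}-1\}^{2t}$ to $(\Z/p^{n-1}\Z)^{2t}$. The two
sets have the same number of elements, so this map takes the value $0$.
\end{proof}

The proof of Theorem 1 is complete. In the rest of this section we
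check that its hypotheses cannot be weakened.

\begin{obs}\label{necessary}
Keep the hypotheses of Theorem 1, but suppose that $M$ is singular
modulo $p$. Then existence or uniqueness fails for $n=2$.
\end{obs}

\begin{proof}
Identity (\ref{secant}) does not use the invertibility of $M$, and it
gives $F(z)\equiv F(0)+Mz\pmod p$. So $F(z)\equiv0\pmod p$ has either no
solution or at least $p$ solutions in $\{0,\dots,p-1\}^{2t}$.
\end{proof}

We turn to the condition $p\nmid x_i$. As in \cite{AKP06}, put
$e_p(x):=0$ when $p\mid x$. If $p\mid x_i$ and all the $\alpha_j$ are
positive, then row $i$ of $M$ vanishes modulo $p$. The condition is
therefore automatic when $f$ has no constant term. It is not automatic
in general.

\begin{exmpl}
Let $p=3$, $t=1$, $f=x^0$, $(x_1,x_2)=(3,2)$ and $(y_1,y_2)=(1,4)$. Then
$f(x_i)\equiv y_i\pmod 3$ and
$M=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. However,
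$b\,3^\beta\equiv1\pmod 9$ forces $\beta=0$ and $b\equiv1\pmod 9$, so
that $b\,2^\beta\not\equiv4\pmod 9$.
\end{exmpl}

The same obstruction arises whenever one of the points is a multiple of
$p$.

\begin{prop}\label{units}
Suppose that $M$ is invertible modulo $p$ and that $p\mid x_1$. Then
there are integers $y_i\equiv f(x_i)\pmod p$ such that no lift $g$ of
$f$ satisfies $g(x_i)\equiv y_i\pmod{p^2}$ for all $i$.
\end{prop}

\begin{proof}
The first row of $M$ is non-zero modulo $p$, so some exponent is zero,
say $\alpha_1=0$. The last $t$ columns are independent modulo $p$, so
the $a_j$ are prime to $p$ and the $\alpha_j$ are distinct modulo
$p-1$. Let $g=\sum_jb_jx^{\beta_j}$ be a lift with
$g(x_i)\equiv f(x_i)\pmod p$ for all $i$. For $j\ge2$ both $\alpha_j$
and $\beta_j$ are positive, so $b_1x_1^{\beta_1}\equiv a_1\pmod p$, and
hence $\beta_1=0$. The vector $(g(x_i))_i$ modulo $p^2$ is then
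determined by
\begin{itemize}
\item $b_1,\dots,b_t$ modulo $p^2$ and $\beta_2,\dots,\beta_t$ modulo
$p(p-1)$,
\item whether $\beta_j=1$, for the index $j$ with
$\alpha_j\equiv1\pmod{p-1}$, if there is one.
\end{itemize}
This leaves at most $2p^{2t-1}$ possibilities, while there are $p^{2t}$
choices for $(y_i)_i$ modulo $p^2$.
\end{proof}

\section{$p$-adic coefficients and exponents}\label{padic}

Here we deduce \cite[Theorem 2.5]{AKP06}. Following that paper, let
$\EE_p:=\varprojlim\Z/\varphi(p^n)\Z$. For $x\in\Z_p^\times$ and
$\beta\in\EE_p$, Euler's theorem defines $x^\beta$ modulo each $p^n$,
hence in $\Z_p^\times$. The hypotheses of Theorem 1 involve only $x_i$
modulo $p^2$ and $y_i$ modulo $p$, so they make sense for $p$-adic data.

\begin{cor}\label{limit}
Let $f\in\Z[x]$, $x_i\in\Z_p^\times$ and $y_i\in\Z_p$ satisfy the two
hypotheses listed in Theorem 1. Then there are unique
$b_1,\dots,b_t\in\Z_p^\times$ and $\beta_1,\dots,\beta_t\in\EE_p$ such
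that
\begin{itemize}
\item $\sum_{j=1}^tb_jx_i^{\beta_j}=y_i$ for $1\le i\le 2t$,
\item $b_j\equiv a_j\pmod p$ and $\beta_j\equiv\alpha_j\pmod{p-1}$ for
$1\le j\le t$.
\end{itemize}
\end{cor}

\begin{proof}
For $n\ge2$, apply Theorem 1 to integers that represent the $x_i$ and
the $y_i$ modulo $p^n$. It gives exactly one solution $(b,\beta)$ in
$(\Z/p^n\Z)^t\times(\Z/\varphi(p^n)\Z)^t$. By uniqueness, the solution
for $n+1$ reduces to the one for $n$, so these solutions define the
only solution in the inverse limit. The $b_j$ are units because the
invertibility of $M$ forces $p\nmid a_j$.
\end{proof}

\section{Computation of the lift}\label{computing}

The pigeonhole principle does not say how to find $g$ quickly, which
matters for sparse interpolation. The next proposition supplies two
ways. The first gains one digit with the fixed matrix $M$. The second
doubles the precision; it is the Newton step of \cite{AKP06}, whose
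comparison lemma for matrices is now a special case of Lemma
\ref{slope}.

\begin{prop}\label{steps}
Under the hypotheses of Theorem 1, let $g=\sum_jb_jx^{\beta_j}$ be a
lift of $f$ with $y_i=g(x_i)+p^nh_i$, where $n\ge1$ and $h\in\Z^{2t}$.
For $d\in\N_0^{2t}$ put
\[
g^{(d)}:=\sum_{j=1}^t(b_j+p^nd_j)\,x^{\beta_j+\varphi(p^n)d_{t+j}} .
\]
\begin{enumerate}
\item If $Md\equiv h\pmod p$, then
$g^{(d)}(x_i)\equiv y_i\pmod{p^{n+1}}$ for all $i$.
\item Write $x_i^{\varphi(p^n)}=1+p^nq_i$ and
$J:=\big(\,x_i^{\beta_j}\ \big|\ b_jq_ix_i^{\beta_j}\,\big)$. Then $J$
is invertible modulo $p^n$, and if $Jd\equiv h\pmod{p^n}$, then
$g^{(d)}(x_i)\equiv y_i\pmod{p^{2n}}$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $g=f_z$, then $g^{(d)}=f_{z+p^{n-1}d}$ and $F(z)=-p^{n-1}h$.
Identity (\ref{secant}) gives
$F(z+p^{n-1}d)=p^{n-1}(Sd-h)\equiv0\pmod{p^n}$.

\smallskip
(2) Lemma \ref{slope} with $\beta=0$ and $m=p^{n-1}$ gives
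$q_i\equiv e_p(x_i)\pmod p$, so $J\equiv M\pmod p$. Moreover
\[
g^{(d)}(x_i)=\sum_{j=1}^t(b_j+p^nd_j)\,x_i^{\beta_j}(1+p^nq_i)^{d_{t+j}}
\equiv g(x_i)+p^n(Jd)_i\pmod{p^{2n}} .\qedhere
\]
\end{proof}

Starting from $g=f$, one thus reaches precision $p^{2^k}$ by solving
$k$ linear systems of size $2t$, as in \cite{AKP06}.

\end{document}
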